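\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\bdim}{\mathbf{dim}\,}
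\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\Uf}{U_{\rm flat}}

\begin{document}

\title[Deformations of quiver Grassmannians]{Deformations and isomorphisms of linear degenerations and quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the universal linear degeneration of a flag variety is a versal deformation of each of its flat fibers. The same holds for all quiver Grassmannians of expected dimension over a Dynkin quiver, and this property characterizes Dynkin quivers. For principal quiver Grassmannians, which include the flat linear degenerations of flag varieties, we prove a Torelli theorem: the abstract scheme determines the quiver and the representation up to duality. We also show that every irreducible limit of such schemes in the ambient product of Grassmannians is again a quiver Grassmannian.
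\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a complex vector space of dimension $n+1$ and let $f_*=(f_1,\dots,f_{n-1})$ be a tuple of endomorphisms of $V$. The linear degenerate flag variety ${\rm Fl}^{f_*}(V)$ consists of the tuples of subspaces $U_1,\dots,U_n$ of $V$ with $\dim U_i=i$ and $f_i(U_i)\subset U_{i+1}$. Cerulli Irelli, Fang, Feigin, Fourier and Reineke \cite{CFFFR} introduced the family of all these schemes, called it the universal linear degeneration, and determined the loci over which it is flat, or flat with irreducible fibers. The flat fibers include the complete flag variety and its PBW degeneration \cite{Fe}.

The family is defined by varying the coefficients of one particular system of equations, so it is not clear that it has an intrinsic meaning. Three questions arise. Does a flat fiber have deformations which leave the family? When are two fibers isomorphic as abstract schemes? Does the flag variety have other irreducible degenerations inside the product of Grassmannians? The goal of this paper is to answer these questions, for flag varieties and for their analogues attached to all Dynkin quivers.

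Let $Q$ be an acyclic quiver, let $R$ be the space of its representations of dimension vector $\bd$, and let $\pi:Y\to R$ be the family whose fiber over $M$ is the quiver Grassmannian $\Gr_\be(M)$. We denote by $\Uf\subset R$ the set of $M$ for which $\Gr_\be(M)$ is non-empty of the expected dimension $\langle\be,\bd-\be\rangle$. These fibers may be singular and reducible. Our first theorem describes their deformations as abstract schemes.

\begin{thma}
\begin{itemize}
\item[a)] The family $\pi$ is a versal deformation of $\Gr_\be(M)$ for all $\bd$, $\be$ and $M\in\Uf$ if and only if $Q$ is a Dynkin quiver.
\item[b)] Let $Q$ be Dynkin and $M\in\Uf$. Then $\Gr_\be(M)$ has unobstructed deformations. In any flat proper family containing it, all nearby fibers are isomorphic to quiver Grassmannians $\Gr_\be(N)$ with $N$ degenerating to $M$. In particular, they fall into finitely many isomorphism classes.
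\item[c)] If $Q$ is Dynkin and $\Ext^1(M,M)=0$, then every $X=\Gr_\be(M)$ satisfies $H^p(X,T_X)=0$ for $p>0$. In particular, $X$ is a rigid variety.
\end{itemize}
\end{thma}

For the other two questions some restriction on $(\bd,\be)$ is needed, since for example $\Gr_0(M)$ is a point for every $M$. We say that $(Q,\bd,\be)$ is \emph{principal} if $Q$ is a connected Dynkin quiver and
$$\be=\bdim P,\qquad \bd-\be=\bdim I,$$
where $P$ is projective, $I$ is injective, and every indecomposable projective (resp.\ injective) representation is a summand of $P$ (resp.\ $I$). The name comes from \cite{FF,CFR2}, where the condition on summands is not part of the definition. The universal linear degeneration is the case where $Q$ is equioriented of type $A_n$, $P=\CC Q$ and $I=(\CC Q)^*$.

Passing to annihilators identifies $\Gr_\be(M)$ with $\Gr_{\bd-\be}(M^*)$, where $M^*$ is the dual representation of the opposite quiver. The second theorem says that this duality accounts for all isomorphisms which do not come from isomorphisms of representations.

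\begin{thmb}
Let $X=\Gr_\be(M)$ and $X'=\Gr_{\be'}(M')$ be fibers over the flat loci of principal triples $(Q,\bd,\be)$ and $(Q',\bd',\be')$.
\begin{itemize}
\item[a)] The space of first order deformations of $X$ is $\Ext^1(M,M)$, and the identity component of $\Aut(X)$ is $\Aut(M)/\CC^*$.
\item[b)] Possibly after composing with the duality, every isomorphism of schemes $X\to X'$ is induced by an isomorphism of quivers $Q\to Q'$ and a compatible isomorphism of representations $M\to M'$.
\end{itemize}
\end{thmb}

The third theorem locates these schemes in the Hilbert scheme of the ambient product of Grassmannians $Z$. The torus $T=(\CC^*)^{Q_1}$ acts on $R$ by rescaling the arrows, and this does not change the fibers of $\pi$.

\begin{thmc}
Let $(Q,\bd,\be)$ be principal.
\begin{itemize}
\item[a)] The map $M\mapsto\Gr_\be(M)$ is an open immersion $\Uf/T\to\Hilb(Z)$.
\item[b)] A subscheme of $Z$ in the closure of this open set is irreducible if and only if it equals $\Gr_\be(M)$ for some $M$ degenerating to $P\oplus I$.
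\end{itemize}
\end{thmc}

In particular, the irreducible flat limits of the flag variety in $\Gr_1(V)\times\dots\times\Gr_n(V)$ are exactly its irreducible flat linear degenerations. We do not classify the abstract degenerations of the flag variety, in which the Grassmannians may degenerate as well. We also make no claim about fibers of excess dimension.

Earlier work on these families concerns the position of the flat and flat irreducible loci in $R$, and the equations, line bundles and group actions on the fibers \cite{CFR1,CFFFR,CFFFR2,FF,CFR2}. In particular, it is proved in \cite{CFR2}, under weaker assumptions on $P$ and $I$, that a fiber of $\pi$ is irreducible of expected dimension exactly when $M$ degenerates to $P\oplus I$. In Theorem C b) the limit is not assumed to be a fiber of $\pi$; such limits are analogous to special fibers of Mustafin varieties \cite{CHSW}. For flag varieties, Theorem A c) is due to Bott \cite{Bott}. Rigidity of quiver moduli spaces, a different class of varieties, is studied in \cite{BBFPR}.

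The use of the Koszul complex and Bott's theorem to control deformations of zero loci goes back to Borcea \cite{Bor} and Wehler \cite{Weh}. The idea of bounding the degrees in Bott's theorem by the Euler form of a quiver is due to Sutar \cite{Su} and L\H{o}rincz and Weyman \cite{LW}, who used it for resolutions of orbit closures. We prove a version of this bound with twists by tautological bundles, and use it to recover the representation from the scheme.

In Section \ref{setup} we fix the notation and recall the necessary deformation theory. The vanishing theorem is proved in Section \ref{methods}, and Theorem A in Section \ref{deformations}. Section \ref{principal} is devoted to Theorem B. In Section \ref{hilbert} we prove Theorem C and state the consequences for flag varieties.

\section{Setup}\label{setup}
We work over $\CC$. For the representation theory of quivers we refer to \cite{CB}.

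\subsection{The universal quiver Grassmannian}
Let $Q$ be a finite acyclic quiver with vertices $Q_0$ and arrows $Q_1$. Its Euler form is
$$\langle\bd,\be\rangle=\sum_{i\in Q_0}d_ie_i-\sum_{\alpha:i\to j}d_ie_j.$$
We call $Q$ Dynkin if its graph is a disjoint union of diagrams of types $A$, $D$, $E$. Equivalently, $\langle\bs,\bs\rangle\geq1$ for all $0\ne\bs\in\ZZ^{Q_0}$.

Fix vector spaces $V_i$ of dimension $d_i$ and a dimension vector $\be\leq\bd$, and put
$$R=\bigoplus_{\alpha:i\to j}\Hom(V_i,V_j),\qquad G=\prod_{i}{\rm GL}(V_i),\qquad Z=\prod_i\Gr_{e_i}(V_i).$$
We say that $N\in R$ degenerates to $M$ if $M$ lies in the closure of the $G$-orbit of $N$. For $M\in R$, the map
\begin{equation}\label{standard}
\bigoplus_i\End(V_i)\longrightarrow R,\qquad (g_i)\mapsto(M_\alpha g_i-g_jM_\alpha)_{\alpha:i\to j},
\end{equation}
has kernel $\End(M)$ and cokernel $\Ext^1(M,M)$.

Let $\cU_i\subset V_i\otimes\cO_Z$ be the tautological subbundles, $\cQ_i$ the quotients, and $L_i=\det\cU_i^*$. We use the same symbols for their restrictions to subschemes. Every $M\in R$ defines a section $s_M$ of
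$$\cE=\bigoplus_{\alpha:i\to j}\cU_i^*\otimes\cQ_j,$$
and $\Gr_\be(M)$ is by definition the zero scheme of $s_M$. By the K\"unneth formula, the linear map $R\to H^0(Z,\cE)$, $M\mapsto s_M$, is surjective.

The total space $Y\subset R\times Z$ of the family is a vector bundle over $Z$, of dimension $\dim R+\langle\be,\bd-\be\rangle$. Thus, if $\Uf$ is non-empty, then $\pi$ is surjective and $\Uf$ is open, hence connected. Over $\Uf$ the map $\pi$ is flat, being an equidimensional morphism of smooth varieties. For $M\in\Uf$ and $X=\Gr_\be(M)$ the section $s_M$ is regular. So $X$ has normal bundle $\cE|_X$, and the Koszul complex
\begin{equation}\label{koszul}
\cdots\to\Lambda^2\cE^*\to\cE^*\to\cO_Z\to\cO_X\to0
\end{equation}
is exact.

\subsection{The Kodaira--Spencer map}
We keep $M\in\Uf$ and $X=\Gr_\be(M)$, and refer to \cite{Se} for deformation theory. Since $X$ is a local complete intersection, its tangent complex is
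\begin{equation}\label{tangent}
T_Z|_X=\bigoplus_i\cU_i^*\otimes\cQ_i\xrightarrow{\ ds_M\ }\cE|_X,
\end{equation}
placed in degrees $0$ and $1$. The differential is induced by \eqref{standard}. At a point $U\in X$ its kernel is $\Hom(U,M/U)$ and its cokernel is $\Ext^1(U,M/U)$. Let $T^p_X$ be the hypercohomology of \eqref{tangent}. Then $T^0_X$ is the Lie algebra of $\Aut(X)$, the space $T^1_X$ classifies first order deformations of $X$, and $T^2_X$ contains the obstructions.

The Kodaira--Spencer map $\kappa_M:R\to T^1_X$ sends $N$ to the class of $\Gr_\be(M+\varepsilon N)$. Up to sign, it is the composition
\begin{equation}\label{ks}
R\longrightarrow H^0(Z,\cE)\longrightarrow H^0(X,\cE)\longrightarrow T^1_X.
\end{equation}
It vanishes on the tangent space to the orbit of $M$, so it factors through $\Ext^1(M,M)$.

\begin{definition}
The family $\pi$ is versal at $M$ if the induced morphism from the formal neighbourhood of $M$ in $R$ to the deformation functor of $X$ is smooth.
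\end{definition}

The following lemma is standard.

\begin{lemma}\label{versal}
The family $\pi$ is versal at $M$ if and only if $\kappa_M$ is surjective. In this case, let $\mathcal X\to S$ be a flat proper morphism of schemes of finite type with $\mathcal X_s\simeq X$ for a closed point $s$. Then, over an \'etale neighbourhood of $s$, the family $\mathcal X$ is the pull-back of $\pi$ along a morphism to $\Uf$ sending $s$ to $M$.
\end{lemma}

\begin{proof}
A smooth morphism is surjective on tangent spaces. Conversely, let $\kappa_M$ be surjective, and let $A'\to A$ be a surjection of local Artin algebras with one-dimensional kernel. Consider a deformation of $X$ over $A'$ whose restriction to $A$ is induced by a point of $R(A)$. The lifts of this point to $R(A')$ form a torsor under the vector space $R$. The space $T^1_X$ acts transitively on the lifts of the deformation, and the two actions are compatible via $\kappa_M$. Hence some lift of the point induces the given deformation over $A'$. This is smoothness.

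For the second claim, versality gives a compatible system of morphisms to $\Uf$, together with isomorphisms of families, over all infinitesimal neighbourhoods of $s$. By Grothendieck's existence theorem they come from a morphism and an isomorphism over $\Spec\widehat\cO_{S,s}$. The functor of such pairs is locally of finite presentation. By Artin approximation \cite[Theorem 1.12]{Ar}, such a pair exists over an \'etale neighbourhood of $s$.
\end{proof}

\section{Methods from the cohomology of homogeneous bundles}\label{methods}

\subsection{A bound in Bott's theorem}
For a weakly decreasing sequence of integers $\mu$, we denote by $S_\mu$ the corresponding Schur functor. Negative entries are allowed.

\begin{lemma}\label{bott}
Let $\dim V=e+f$, and let $\mu\in\ZZ^e$ and $\nu\in\ZZ^f$ be weakly decreasing. Suppose that $H^D(\Gr_e(V),S_\mu\cU\otimes S_\nu\cQ^*)\neq0$. Then there is an integer $s$ with $0\leq s\leq\min(e,f)$ such that
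$$D\leq\sum_{k=1}^s(\mu_k+\nu_k)-s^2.$$
\end{lemma}

\begin{proof}
Put $A_a=a-1-\mu_a$ and $B_b=\nu_b-b$. The first sequence is strictly increasing and the second is strictly decreasing. By Bott's theorem \cite{Bott}, see also \cite[Section 4.1]{Wey}, the $e+f$ integers $A_a$, $B_b$ are pairwise distinct, and $D$ is the cardinality of
$$\Gamma=\{(a,b)\mid A_a<B_b\}.$$
The set $\Gamma$ is a Young diagram. Let $s$ be the number of its diagonal boxes. For $k\leq s$, the hook of $(k,k)$ consists of boxes $(k,b)$ with $b\geq k$ and boxes $(a,k)$ with $a>k$. Label the former by $B_b$ and the latter by $A_a$. These labels are distinct integers in the interval $(A_k,B_k]$. So the hook has at most $B_k-A_k=\mu_k+\nu_k-(2k-1)$ boxes. Summing over $k\leq s$ proves the lemma.
\end{proof}

\subsection{Vanishing on quiver Grassmannians}

\begin{proposition}\label{vanishing}
Let $Q$ be Dynkin, $M\in\Uf$ and $X=\Gr_\be(M)$. Let $\cW$ be a direct summand of a tensor product of bundles $\cU_i^*$ and $\cQ_i$ on $Z$, with repetitions allowed. Then:
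\begin{enumerate}
\item $H^p(X,\cW)=0$ for $p>0$, and $H^0(Z,\cW)\to H^0(X,\cW)$ is surjective;
\item $H^p(X,\cW\otimes\cU_b)=0$ for $p>0$ and every $b\in Q_0$;
\item the dimensions of $H^0(X,\cW)$ and $H^0(X,\cW\otimes\cU_b)$ do not depend on $M\in\Uf$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (2) we may assume that $\cW$ is itself a tensor product. Let $\cW'$ be either $\cW$ or $\cW\otimes\cU_b$. Let $r_i$ be the number of factors $\cU_i$ in $\cW'$, and put $r=\sum r_i\in\{0,1\}$. We claim that
\begin{equation}\label{estimate}
H^D(Z,\Lambda^t\cE^*\otimes\cW')\neq0\quad\Longrightarrow\quad D=0\ \text{ or }\ D\leq t+r-1.
\end{equation}

By the Cauchy formula, $\Lambda^t\cE^*$ is the direct sum of the bundles
$$\bigotimes_{\alpha:i\to j}S_{\lambda(\alpha)}\cU_i\otimes S_{\lambda(\alpha)'}\cQ_j^*,$$
where the $\lambda(\alpha)$ are partitions with $\sum_\alpha|\lambda(\alpha)|=t$, and the prime denotes the conjugate partition. Tensor one of these with $\cW'$, and take an irreducible summand
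$$\bigotimes_iS_{\mu(i)}\cU_i\otimes S_{\nu(i)}\cQ_i^*$$
with non-zero $H^D$. By the K\"unneth formula and Lemma \ref{bott}, there is a vector $\bs=(s_i)$ of non-negative integers such that
\begin{equation}\label{sum}
D\leq\sum_i\Big(\sum_{k\leq s_i}\big(\mu(i)_k+\nu(i)_k\big)-s_i^2\Big).
\end{equation}
If $\bs=0$, then $D=0$. Suppose that $\bs\ne0$.

The highest weight of a summand of a tensor product is a sum of weights of the factors. The sum of any $s$ coordinates of a weight is at most $\lambda_1+\dots+\lambda_s$ for $S_\lambda$, at most $1$ for the standard representation, and at most $0$ for its dual. Therefore
$$\sum_{k\leq s_i}\mu(i)_k\leq r_i+\sum_{\alpha\text{ starting in }i}\ \sum_{k\leq s_i}\lambda(\alpha)_k,\qquad
\sum_{k\leq s_j}\nu(j)_k\leq\sum_{\alpha\text{ ending in }j}\ \sum_{k\leq s_j}\lambda(\alpha)'_k.$$
The first $s_i$ rows and the first $s_j$ columns of a Young diagram have at most $s_is_j$ boxes in common. So for each arrow $\alpha:i\to j$ we have
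$$\sum_{k\leq s_i}\lambda(\alpha)_k+\sum_{k\leq s_j}\lambda(\alpha)'_k\leq|\lambda(\alpha)|+s_is_j.$$
Substituting into \eqref{sum} gives $D\leq t+r-\langle\bs,\bs\rangle$. Since $Q$ is Dynkin, \eqref{estimate} follows.

The Koszul complex \eqref{koszul} gives a spectral sequence
$$E_1^{-t,D}=H^D(Z,\Lambda^t\cE^*\otimes\cW')\ \Longrightarrow\ H^{D-t}(X,\cW').$$
By \eqref{estimate}, it has no non-zero terms of positive total degree. If $r=0$, the only term of total degree zero is $E_1^{0,0}=H^0(Z,\cW)$. This proves (1) and (2). Part (3) follows, because Euler characteristics are constant in a flat projective family over a connected base.
\end{proof}

\section{Deformations of quiver Grassmannians}\label{deformations}
In this section we prove Theorem A.

\subsection{Dynkin quivers}
Let $Q$ be Dynkin, $M\in\Uf$ and $X=\Gr_\be(M)$. Proposition \ref{vanishing}(1) applies to both terms of \eqref{tangent}. Hence $T^p_X=0$ for $p\geq2$, so deformations are unobstructed, and there is an exact sequence
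\begin{equation}\label{four}
0\to T^0_X\to H^0(X,T_Z|_X)\to H^0(X,\cE)\to T^1_X\to0.
\end{equation}
By the same proposition, $H^0(Z,\cE)\to H^0(X,\cE)$ is surjective. Thus all three maps in \eqref{ks} are surjective, and $\pi$ is versal at $M$ by Lemma \ref{versal}.

There are finitely many $G$-orbits in $R$, so the representations degenerating to $M$ form an open neighbourhood of $M$. Part b) now follows from the second claim of Lemma \ref{versal}.

Finally, suppose that $\Ext^1(M,M)=0$ and that $X=\Gr_\be(M)$ is non-empty. The orbit of $M$ is open. By generic smoothness of $\pi$, the scheme $X$ is smooth and $M\in\Uf$. Thus $T^p_X=H^p(X,T_X)$. This space vanishes for $p\geq2$, and for $p=1$ it is a quotient of $\Ext^1(M,M)=0$. This proves part c).

\begin{remark}
The proof of versality uses only that $\langle\bs,\bs\rangle>0$ for all $\bs\neq0$ with $0\leq s_i\leq\min(e_i,d_i-e_i)$. It applies to any acyclic quiver and any $(\bd,\be)$ with this property.
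\end{remark}

\subsection{Other quivers}
An acyclic quiver which is not Dynkin has a full subquiver which is either extended Dynkin, or an $m$-Kronecker quiver with $m\geq3$. We may take $\bd$ supported on this subquiver. So it suffices to find, in each of the following cases, a point of a flat locus at which $\pi$ is not versal.

\emph{Extended Dynkin quivers.} Let $\delta$ be the minimal imaginary root. Choose pairwise non-isomorphic simple regular representations $E_0,E_1,E_2$ of dimension vector $\delta$. Then $\Ext^1(E_k,E_k)=\CC$, and $\Hom$ and $\Ext^1$ vanish between different $E_k$. Let $F$ be the non-split self-extension of $E_0$, and put
$$M=F\oplus E_1\oplus E_2,\qquad\be=2\delta.$$
A subrepresentation of $M$ of dimension vector $2\delta$ has defect zero, hence is regular. So $X=\Gr_\be(M)$ has the four points $F$, $E_1\oplus E_2$, $E_0\oplus E_1$ and $E_0\oplus E_2$. The expected dimension is $0$, so $M\in\Uf$.

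Since $X$ is finite, evaluation at its points gives a surjection
$$T^1_X\longrightarrow\bigoplus_{U\in X}\Ext^1(U,M/U).$$
Its composition with $\kappa_M$ is given by the natural maps $\Ext^1(M,M)\to\Ext^1(U,M/U)$. For both $U=E_0\oplus E_1$ and $U=E_0\oplus E_2$ the target is $\Ext^1(E_0,F/E_0)=\CC$, and the two maps coincide. Hence $\kappa_M$ is not surjective.

\emph{The $3$-Kronecker quiver.} Take $\bd=(5,5)$, $\be=(1,2)$, with the source listed first, and let $M=(M_1,M_2,M_3)$ be general. The expected dimension is $1$. For every $v\neq0$ the vectors $M_1v,M_2v,M_3v$ span a space of dimension at least $2$, since $5\times3$ matrices of rank at most one have codimension $8$. Therefore $\Gr_\be(M)$ is isomorphic to
$$\Big\{([v],[x])\in\PP^4\times\PP^2\ \Big|\ \sum x_kM_kv=0\Big\}.$$
This projects isomorphically onto the smooth plane quintic $\det(\sum x_kM_k)=0$. The same holds for all nearby $M$. Plane quintics depend on at most $20-8=12$ moduli, whereas curves of genus $6$ depend on $15$. By Lemma \ref{versal}, the family is not versal at $M$.

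\emph{The $m$-Kronecker quiver, $m\geq4$.} Take $\bd=(4,m)$ and $\be=(1,m-1)$. For general $M$, the scheme $\Gr_\be(M)$ is a smooth intersection of $m$ divisors of bidegree $(1,1)$ in $\PP^3\times\PP^{m-1}$. Square matrices of corank at least two have codimension $4$. So $\Gr_\be(M)$ projects isomorphically onto the surface $\det(M_1v,\dots,M_mv)=0$ of degree $m$ in $\PP^3$. The two hyperplane classes satisfy
$$h_1^2=m,\qquad h_1h_2=\binom m2,\qquad h_2^2=\binom m3.$$
Their intersection matrix has determinant $-m^2(m^2-1)/12\neq0$. Thus all smooth fibers over $\Uf$ have Picard number at least $2$. By the Noether--Lefschetz theorem, a very general surface of degree $m$ in $\PP^3$ has Picard number $1$. Again Lemma \ref{versal} shows that the family is not versal at $M$.

This completes the proof of Theorem A.

\section{Geometry of principal quiver Grassmannians}\label{principal}
From now on $(Q,\bd,\be)$ is principal. The dual triple $(Q^{\rm op},\bd,\bd-\be)$ is then principal as well. The duality $\Gr_\be(M)\simeq\Gr_{\bd-\be}(M^*)$ exchanges the bundles $\cU_i$ and $\cQ_i^*$.

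We write $a\leq b$ if there is a path from $a$ to $b$. Since $Q$ is a tree, it is the Hasse diagram of this partial order. Let $P_j$ and $I_k$ be the indecomposable projective and injective representations, and write
$$P=\bigoplus_jP_j\otimes J_j,\qquad I=\bigoplus_kI_k\otimes K_k,$$
with non-zero vector spaces $J_j$, $K_k$. The spaces of $P$ and $I$ at a vertex $a$ are
$$P(a)=\bigoplus_{j\leq a}J_j,\qquad I(a)=\bigoplus_{k\geq a}K_k.$$
We have $\Hom(P,I)=\bigoplus_{j\leq k}\Hom(J_j,K_k)$. The component $\varphi_a:P(a)\to I(a)$ of a morphism $\varphi$ consists of the blocks with $j\leq a\leq k$.

We use the following result of \cite{CFR1}: the scheme $X^1=\Gr_\be(P\oplus I)$ is reduced and irreducible of the expected dimension. The graphs of the morphisms $\varphi\in\Hom(P,I)$ form an open subset of $X^1$, which is therefore dense. By Proposition \ref{vanishing}(3), dimensions of spaces of sections on any flat fiber can be computed on $X^1$.

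Throughout this section, $M\in\Uf$ and $X=\Gr_\be(M)$.

\subsection{Tautological bundles}

\begin{lemma}\label{projection}
Let $S\subset Q_0$ be a set of pairwise incomparable vertices. Put $Z_S=\prod_{a\in S}\Gr_{e_a}(V_a)$ and $L_S=\bigotimes_{a\in S}L_a$. Then $H^0(Z_S,L_S^m)\to H^0(X,L_S^m)$ is bijective for all $m\geq0$, and the projection $X\to Z_S$ is surjective. Moreover, $H^0(X,\cU_a^*)=V_a^*$ for every vertex $a$.
\end{lemma}

\begin{proof}
A block $\Hom(J_j,K_k)$ occurs in both $\varphi_a$ and $\varphi_b$ only if $a$ and $b$ lie on the path from $j$ to $k$. So the maps $\varphi_a$, $a\in S$, can be prescribed independently, and $X^1\to Z_S$ is dominant. Hence the map on sections is injective for $X^1$. By Proposition \ref{vanishing}, it is surjective for every $X$, and the dimension of its target does not depend on $X$. So it is bijective for every $X$. Since $L_S$ is ample on $Z_S$, the closed image of $X$ is all of $Z_S$.

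Finally, $V_a^*\to H^0(X,\cU_a^*)$ is surjective by Proposition \ref{vanishing}. It is injective because $X$ maps onto $\Gr_{e_a}(V_a)$ and $e_a>0$.
\end{proof}

By the last statement, $\Hom_X(\cU_a,\cU_b)$ is the space of linear maps $V_a\to V_b$ which send $\cU_a$ into $\cU_b$ over $X$. Likewise, $\Hom_X(\cU_a,\cQ_b^*)$ is the space of bilinear forms on $V_a\times V_b$ which vanish on $\cU_a\times\cU_b$ over $X$.

\begin{proposition}\label{homs}
\begin{enumerate}
\item The space $\Hom_X(\cU_a,\cU_b)$ is one-dimensional if $a\leq b$, and is zero otherwise.
\item For every arrow $\alpha:a\to b$, the map $M_\alpha$ is non-zero and spans $\Hom_X(\cU_a,\cU_b)$.
\item If $a\neq b$, then $\Hom_X(\cU_a,\cQ_b^*)=0=\Hom_X(\cQ_a^*,\cU_b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Proposition \ref{vanishing}(3) we may assume that $X=X^1$. Write a linear map $P(a)\oplus I(a)\to P(b)\oplus I(b)$ as $\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$. It sends the graph of $\varphi_a$ into the graph of $\varphi_b$ if and only if $C+D\varphi_a=\varphi_bA+\varphi_bB\varphi_a$. Separating degrees in $\varphi$, this holds for all $\varphi$ if and only if
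$$C=0,\qquad\varphi_bB\varphi_a=0,\qquad D\varphi_a=\varphi_bA\qquad\text{for all }\varphi.$$
Choose bases of all $J_j$ and $K_k$, and let $x_{vu}$ be the matrix entries of $\varphi$; they are independent variables. Fix basis vectors $u$ of $P(a)$ and $v$ of $I(b)$. Below, $u'$ runs over the basis of $P(b)$ and $v'$ over that of $I(a)$.

The $(v,u)$-entry of the second equation is $\sum_{u',v'}B_{u'v'}x_{vu'}x_{v'u}=0$. The monomials in this sum are pairwise distinct, so $B=0$. The $(v,u)$-entry of the third equation is
$$\sum_{v'}D_{vv'}x_{v'u}=\sum_{u'}A_{u'u}x_{vu'}.$$
Only the variable $x_{vu}$ can occur on both sides. Hence the third equation says that $D_{vv'}=0$ for $v'\neq v$, that $A_{u'u}=0$ for $u'\neq u$, and that $D_{vv}=A_{uu}$ for all $u$ and $v$. Here $D_{vv}$ is read as $0$ if $v\notin I(a)$, and $A_{uu}$ as $0$ if $u\notin P(b)$. If $a\leq b$, then $P(a)\subset P(b)$ and $I(b)\subset I(a)$, so the common value is a free parameter. If $a\not\leq b$, a basis vector $u\in J_a$ does not lie in $P(b)$, so the common value is $0$.

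(2) The summand $\cU_a^*\otimes\cQ_b$ of $\cE$ has positive rank. If $M_\alpha=0$, the non-empty scheme $X$ is locally cut out by fewer than ${\rm rk}\,\cE$ equations, contradicting $M\in\Uf$. Now apply (1).

(3) The space $\Hom_X(\cU_a,\cQ_b^*)$ is the kernel of $V_a^*\otimes V_b^*\to H^0(X,\cU_a^*\otimes\cU_b^*)$. By Proposition \ref{vanishing}, this map is surjective and its target has constant dimension. So we may again assume that $X=X^1$. This description is symmetric in $a$ and $b$, so we may also assume that $b\not\leq a$.

Let $g$ be a bilinear form in the kernel. Separating degrees in $\varphi$, we get
$$g(p,p')=0,\qquad g(\varphi_ap,p')+g(p,\varphi_bp')=0,\qquad g(\varphi_ap,\varphi_bp')=0$$
for all $p\in P(a)$, $p'\in P(b)$ and all $\varphi$. For $0\neq p'\in J_b$, the vector $\varphi_bp'\in I(b)$ can be prescribed independently of $\varphi_a$. Hence $g$ vanishes on $P(a)\times I(b)$ and on $I(a)\times I(b)$. The middle equation then shows that $g$ vanishes on $I(a)\times P(b)$. Thus $g=0$. The other vanishing in (3) follows by duality.
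\end{proof}

\subsection{First order deformations}

\begin{proposition}\label{first}
We have $T^0_X=\End(M)/\CC$, and $\kappa_M$ induces an isomorphism $\Ext^1(M,M)\simeq T^1_X$. Moreover,
\begin{equation}\label{normal}
H^0(X,\cE)=\bigoplus_{\alpha:a\to b}\Hom(V_a,V_b)/\CC M_\alpha.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{vanishing}(2), $H^1(X,\cU_a^*\otimes\cU_b)=0$. Together with Lemma \ref{projection}, this gives exact sequences
$$0\to\Hom_X(\cU_a,\cU_b)\to\Hom(V_a,V_b)\to H^0(X,\cU_a^*\otimes\cQ_b)\to0$$
for all $a$ and $b$. By Proposition \ref{homs} this proves \eqref{normal}. It also shows that the two-term complex \eqref{standard} surjects onto the complex $H^0(X,T_Z|_X)\to H^0(X,\cE)$, with kernel
$$\bigoplus_{i}\CC\,{\rm id}_{V_i}\longrightarrow\bigoplus_\alpha\CC M_\alpha,\qquad(c_i)\mapsto\big((c_a-c_b)M_\alpha\big)_{\alpha:a\to b}.$$
This kernel is the cochain complex of the tree $Q$, so it has $H^0=\CC$ and $H^1=0$. The claims follow from the long exact sequence and \eqref{four}.
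\end{proof}

\subsection{Line bundles}
To recover the Grassmannians from $X$, we determine its Picard group. We need two lemmas. The first is a result of \cite{CEFR}, proved there by the diagonal method of \cite{ES}; we recall the argument.

\begin{lemma}\label{diagonal}
Let $N$ be a representation of $Q$ over an algebraically closed field with $\Ext^1(N,N)=0$, and suppose that $W=\Gr_\be(N)$ is irreducible. Then $\Pic(W)$ is generated by the $L_i$.
\end{lemma}

\begin{proof}
For $U,U'\in W$ the space $\Ext^1(U,N/U')$ is a quotient of $\Ext^1(N,N)=0$. Hence $W$ is smooth, and the spaces $\Hom(U,N/U')$ form a vector bundle of rank $\dim W$ on $W\times W$. This bundle is the kernel of a surjection $\bigoplus_i\cU_i^*\boxtimes\cQ_i\to\bigoplus_{\alpha:i\to j}\cU_i^*\boxtimes\cQ_j$. The zero scheme of its section $U\to N\to N/U'$ is the diagonal. So the class of the diagonal is an integral polynomial in the Chern classes of the $\cU_i$ on the two factors. Since the diagonal acts as the identity correspondence, these Chern classes generate the Chow ring of $W$.
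\end{proof}

Let $\Omega\subset\Uf$ be the set of points over which the fiber is geometrically integral. It is open by \cite[Th\'eor\`eme 12.2.4]{EGA}, it is $G$-stable, and it contains $P\oplus I$. Hence it contains every representation degenerating to $P\oplus I$.

\begin{lemma}\label{codim}
The complement of $\Omega$ in $R$ has codimension at least two.
\end{lemma}

\begin{proof}
A component of codimension one would be $G$-stable. It would therefore be the zero set of a non-constant semi-invariant $g$, of some weight $\prod_i\det_i^{\theta_i}$. Since $g(P\oplus I)\neq0$, this character is trivial on $\Aut(P\oplus I)$. Rescaling a single summand $P_j$ shows that $\theta$ vanishes on $\bdim P_j$, for every $j$. These vectors form a basis of $\ZZ^{Q_0}$, so $\theta=0$. Thus $g$ is invariant. But $G$ has a dense orbit in $R$, so $g$ is constant, a contradiction.
\end{proof}

\begin{proposition}\label{picard}
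The $L_i$ form a basis of $\Pic(X)$. The bundle $\bigotimes L_i^{m_i}$ is nef if and only if all $m_i\geq0$.
\end{proposition}

\begin{proof}
Let $B$ be the spectrum of the completed local ring of $R$ at $M$, and let $K$ be its function field. The scheme $Y_B=Y\times_RB$ is regular, and it is flat and projective over $B$. Its generic fiber $Y_K$ is geometrically integral.

Let $L\in\Pic(X)$. We have $H^2(X,\cO_X)=0$ by Proposition \ref{vanishing}. So $L$ extends to all infinitesimal neighbourhoods of $X$ in $Y_B$, and by Grothendieck's existence theorem to a line bundle $\mathcal L$ on $Y_B$. The generic point of $B$ maps to the open orbit of $R$, so Lemma \ref{diagonal} applies to $Y_{\overline K}$. Moreover, $\Pic(Y_K)\to\Pic(Y_{\overline K})$ is injective. After twisting by powers of the $L_i$, we may thus assume that $\mathcal L$ is trivial on $Y_K$.

Then $\mathcal L=\cO(D)$ for a divisor $D$ none of whose components dominates $B$. By flatness, each component $D'$ of $D$ dominates a prime divisor $\Delta\subset B$. Since $B\to R$ is flat, the generic point of $\Delta$ maps to a point of codimension at most one in $R$. This point lies in $\Omega$ by Lemma \ref{codim}. So the preimage of $\Delta$ in $Y_B$ is flat over $\Delta$ with integral generic fiber. It is therefore integral, and equal to $D'$. As $B$ is regular and local, $\Delta$ is principal, and hence so is $D'$. Thus $\mathcal L$ is trivial. This shows that the $L_i$ generate $\Pic(X)$.

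Now fix $U\in X$ and a vertex $i$, and put
$$W'=\sum_{\alpha:h\to i}M_\alpha(U_h),\qquad W''=\bigcap_{\alpha:i\to l}M_\alpha^{-1}(U_l),$$
so that $W'\subset U_i\subset W''\subset V_i$. We have
$$\dim W'\leq\sum_{h\to i}e_h=e_i-\dim J_i,\qquad
\dim V_i/W''\leq\sum_{i\to l}(d_l-e_l)=d_i-e_i-\dim K_i.$$
So $W'\subsetneq U_i\subsetneq W''$. Moving $U_i$ in a pencil between $W'$ and $W''$, with the other subspaces fixed, gives a curve $C_i\subset X$ with $L_j\cdot C_i=\delta_{ij}$. Hence the $L_i$ are independent, and a nef bundle has all $m_i\geq0$. The converse holds because the $L_i$ are globally generated.
\end{proof}

\subsection{Proof of Theorem B}
Let $\psi:X\to X'$ be an isomorphism. We mark the objects attached to $X'$ by a prime. By Proposition \ref{picard}, the nef line bundles on $X$ form a free commutative monoid with basis $(L_i)$, and similarly for $X'$. So $\psi$ determines a bijection $Q_0\to Q'_0$. We use it to identify the two vertex sets, so that $\psi^*L'_i\simeq L_i$.

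By Lemma \ref{projection}, the projection $X\to\Gr_{e_i}(V_i)$ is the canonical morphism
$$X\longrightarrow{\rm Proj}\bigoplus_{m\geq0}H^0(X,L_i^m).$$
Therefore $\psi$ is the restriction of a product of isomorphisms $\psi_i:\Gr_{e_i}(V_i)\to\Gr_{e_i'}(V_i')$. By Chow's theorem \cite{Ch}, each $\psi_i$ is induced either by a linear isomorphism $V_i\to V'_i$, or by a linear isomorphism $V_i^*\to V'_i$ applied to annihilators. In the first case $\psi^*\cU'_i\simeq\cU_i$, and in the second case $\psi^*\cU_i'\simeq\cQ_i^*$. Choose one such description for each $i$.

For an arrow $a\to b$ of $Q'$ we have $\Hom_{X'}(\cU'_a,\cU'_b)\neq0$. By Proposition \ref{homs}(3), the same case must occur at $a$ and at $b$. Since $Q'$ is connected, the same case occurs at all vertices. Applying the duality to $X$ if necessary, we may assume that every $\psi_i$ is induced by a linear isomorphism $g_i:V_i\to V'_i$.

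By Proposition \ref{homs}(1), the partial orders of $Q$ and $Q'$ now agree, and hence $Q=Q'$. For an arrow $\alpha:a\to b$, both $M'_\alpha$ and $g_bM_\alpha g_a^{-1}$ are non-zero elements of the one-dimensional space $\Hom_{X'}(\cU'_a,\cU'_b)$. So they differ by a non-zero scalar. Since $Q$ is a tree, we can rescale the $g_i$ so that all these scalars become $1$. Then $(g_i)$ is an isomorphism $M\to M'$ inducing $\psi$. This proves part b).

The first claim of part a) is contained in Proposition \ref{first}. An automorphism of $M$ acting trivially on $X$ acts trivially on each $\Gr_{e_i}(V_i)$, by Lemma \ref{projection}. So it is a scalar at each vertex, and these scalars agree because all $M_\alpha$ are non-zero. Thus $\Aut(M)/\CC^*\to\Aut(X)$ is injective. Its source is connected, and it is an isomorphism on Lie algebras by Proposition \ref{first}. So it is an isomorphism onto the identity component. This completes the proof of Theorem B.

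\section{Loci in the Hilbert scheme}\label{hilbert}

\subsection{Proof of Theorem C}
By Proposition \ref{homs}(2), the quotient $\Uf/T$ is an open subset of $\prod_{\alpha:a\to b}\PP(\Hom(V_a,V_b))$. The family $\pi$ descends to it and defines a morphism $\iota:\Uf/T\to\Hilb(Z)$. This morphism is injective, since the line $\CC M_\alpha$ is recovered from $X=\Gr_\be(M)\subset Z$ as $\Hom_X(\cU_a,\cU_b)$.

The Hilbert scheme is smooth at $X$ because $H^1(X,\cE)=0$, and its tangent space there is $H^0(X,\cE)$. By \eqref{normal}, the differential of $\iota$ is bijective. So $\iota$ is \'etale and injective, hence an open immersion. This proves part a).

If $M$ degenerates to $P\oplus I$, then $M\in\Omega$. This gives one implication of part b). For the other we need a fact from linear algebra.

\begin{lemma}\label{linear}
Let $f_h:V_h\to W$ be finitely many linear maps. Choose subspaces $U_h\subset V_h$ of prescribed dimensions such that the rank of the induced map $f:\bigoplus U_h\to W$ is maximal. Then either $f$ is injective, or its image contains $f_h(V_h)$ for some $h$.
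\end{lemma}

\begin{proof}
Let $u=(u_h)$ lie in the kernel of $f$, with $u_k\neq0$ for some $k$. Given $v\in V_k$, choose a linear map $\chi:U_k\to V_k$ with $\chi(u_k)=v$, and replace $U_k$ by $({\rm id}+t\chi)(U_k)$. The resulting map $f_t$ sends $u$ to $tf_k(v)$. If $f_k(v)$ were not in the image of $f$, the rank of $f_t$ would exceed that of $f$ for small $t\neq0$.
\end{proof}

Let $X\subset Z$ be an irreducible subscheme in the closure of the image of $\iota$. Then $X$ is the flat limit of $\Gr_\be(M(t))$ for some $\CC((t))$-point $M(t)$ of $\Uf$. Multiplying each $M_\alpha(t)$ by a power of $t$ does not change this subscheme. So we may assume that $M(t)$ is defined over $\CC[[t]]$, and that $M=M(0)$ has $M_\alpha\neq0$ for all $\alpha$. Then $X$ is a closed subscheme of $\Gr_\be(M)$ of dimension $\langle\be,\bd-\be\rangle$. At this point we do not know that $M\in\Uf$.

Let $S$ be a set of pairwise incomparable vertices. By Lemma \ref{projection}, the generic fiber of our family maps onto $Z_S$. By properness, so does $X$. We apply this to the sets $S=\{i\}$, and to the set of vertices $h$ with an arrow $h\to i$; the latter are pairwise incomparable because $Q$ is a tree. Since $X$ is irreducible, a general point $U\in X$ has the following two properties for every vertex $i$:
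\begin{itemize}
\item $U_i$ contains none of the non-zero subspaces $M_\alpha(V_h)$, for $\alpha:h\to i$;
\item the map $\bigoplus_{h\to i}U_h\to V_i$ has maximal rank among all choices of subspaces of dimensions $e_h$.
\end{itemize}
The image of this map lies in $U_i$. By Lemma \ref{linear}, the map is therefore injective. As this holds at every vertex, the representation $U$ is projective. It has the same dimension vector as $P$, so $U\simeq P$. By duality, $M/U\simeq I$ for general $U\in X$.

Thus $M$ is an extension of $I$ by $P$, and so it degenerates to $P\oplus I$. Hence $M\in\Omega$, that is, $\Gr_\be(M)$ is integral of dimension $\langle\be,\bd-\be\rangle$. Its closed subscheme $X$ has the same dimension, so $X=\Gr_\be(M)$. This completes the proof of Theorem C.

\subsection{Linear degenerations of flag varieties}
We return to the situation of the introduction, with $n\geq2$. The orbits in $R$ are parametrized by the rank tuples $\mathbf r=(r_{i,j})_{i<j}$, where $r_{i,j}$ is the rank of $f_{j-1}\circ\dots\circ f_i$. We write ${\rm Fl}^{\mathbf r}(V)$ for the corresponding fiber. By \cite[Theorems A and B]{CFFFR}, the flat locus is given by $r_{i,j}\geq n-j+i$, and the flat irreducible locus by $r_{i,j}\geq n+1-j+i$. The PBW degenerate flag variety is the fiber where all the latter inequalities are equalities. The duality acts on rank tuples by $r^*_{i,j}=r_{n+1-j,\,n+1-i}$.

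\begin{corollary}
Let $\mathbf r$ and $\mathbf r'$ be rank tuples in the flat locus.
\begin{enumerate}
\item The schemes ${\rm Fl}^{\mathbf r}(V)$ and ${\rm Fl}^{\mathbf r'}(V)$ are isomorphic if and only if $\mathbf r'=\mathbf r$ or $\mathbf r'=\mathbf r^*$.
\item The small deformations of the abstract scheme ${\rm Fl}^{\mathbf r}(V)$ are exactly the ${\rm Fl}^{\mathbf r'}(V)$ with $\mathbf r'\geq\mathbf r$ componentwise.
\item The PBW degenerate flag variety has a smooth miniversal deformation space of dimension $\binom n2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The equioriented quiver has no non-trivial automorphism, and exactly one isomorphism with its opposite. So (1) follows from Theorem B. Part (2) follows from Theorem A, since the orbit of $\mathbf r'$ degenerates to that of $\mathbf r$ if and only if $\mathbf r'\geq\mathbf r$. For (3) we use Theorems A and B with $M=P\oplus I$. Here $\Ext^1(M,M)=\bigoplus_{i,l}\Ext^1(I_l,P_i)$. The summand is one-dimensional for $2\leq i\leq l+1\leq n$ and zero otherwise, which gives $\binom n2$.
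\end{proof}

For example, let $n=3$. The flat irreducible locus consists of five orbits, with $(r_{1,2},r_{2,3},r_{1,3})$ equal to
$$(4,4,4),\quad(4,3,3),\quad(3,4,3),\quad(3,3,3),\quad(3,3,2).$$
The duality exchanges the second and the third, and fixes the others. Thus the PBW degenerate flag variety of ${\rm SL}_4$ has a three-dimensional miniversal deformation, whose fibers form exactly four isomorphism classes of varieties.

\end{document}
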